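\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\vphi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\f}{\frac}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet-Neumann operator on a corner domain]{A short proof of the elliptic estimate for the Dirichlet-Neumann operator on a corner domain}
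\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Ming and Wang for the Dirichlet-Neumann operator on a two-dimensional corner domain. A regular solution of the mixed problem is obtained by applying the Lax-Milgram lemma to its highest complex derivative. The remainder is expanded by Schwarz reflection in the odd powers of a single function. The proof uses no weighted spaces, no Mellin transform and no induction on the regularity at the corner. For some angles commensurable with $\pi$ the original description of the singular part needs a correction, which we supply.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
When water waves run up a sloping beach, the fluid domain has a corner at the shoreline, and the velocity potential is in general singular there. Ming and Wang \cite{MW} proved that the Dirichlet-Neumann (D-N) operator still satisfies the usual order-one estimate after an explicit singular part is removed. The aim of this paper is a short proof of their theorem.

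The fluid domain is
\[
\Om=\{(x,z)\,|\,x>0,\ l(x)<z<\eta(x)\},
\]
with surface $\Ga_t=\{z=\eta(x)\}$ and bottom $\Ga_b=\{z=l(x)\}$. The function $l$ is smooth, bounded with all its derivatives, and equal to $-\ga x$ for $x\le x_0$. We assume that
\[
\eta(0)=0,\qquad \eta(x)-l(x)\ge h_0\min(x,1)\quad\hbox{for some } h_0>0,
\]
and that the contact angle $\om=\arctan\ga+\arctan\eta'(0)$ lies in $(0,\f\pi2)$. The lower bound on the depth is implicit in \cite{MW}, where the constants involve $1/(\eta-l)$ away from the corner. The scaled D-N operator is
\[
G(\eta)f=\sqrt{1+|\eta'|^2}\,\p_{n_t}u|_{\Ga_t},
\]
where $u\in H^1(\Om)$ is the variational solution of
\begin{equation}\label{system}
\left\{\begin{array}{l}
\Delta u=0\qquad\hbox{in}\quad\Om,\\
u|_{\Ga_t}=f,\qquad \p_{n_b}u|_{\Ga_b}=0.
\end{array}\right.
\end{equation}

We first recall some earlier work. Lehman \cite{L57,L59} obtained expansions in powers and logarithms at an analytic corner, and Wigley \cite{W64,W70} treated mixed problems at corners of finite smoothness. The standard route to such expansions in Sobolev spaces is due to Kondrat'ev \cite{Kon}, see also Grisvard \cite{PG}, Dauge \cite{D}, and Kozlov, Maz'ya and Rossmann \cite{KMR}. One straightens the corner, passes to weighted spaces, inverts the model problem by the Mellin transform, and shifts the weight step by step.

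For water waves one also needs to know how the constants depend on a Sobolev norm of $\eta$. Ming and Wang \cite{MW} differentiate the straightened system one order at a time, apply a known $H^2$ decomposition at each order, and estimate the coefficients by dual singular functions. De Poyferr\'e \cite{dP}, building on \cite{D}, treats angles so small that no singular part appears. Ming \cite{M} proves weighted estimates by Kondrat'ev's method.

Compared with these works, we never improve the regularity of a given solution at the corner. \emph{We construct a regular solution directly at the highest order, and then identify the difference.} Write a harmonic function as $\re F$ with $F$ holomorphic. Up to a small error, the mixed conditions on $F$ become an oblique derivative problem for $F^{(K+1)}$, which is coercive in $H^1$. Integration then gives $F\in H^{K+2}$. The same construction yields a conformal map $\Phi$ of the corner onto a quarter disc, and by reflection every solution of the homogeneous problem is the real part of an odd power series in $\Phi$.

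Several ingredients are borrowed. The variational form of the oblique problem is that of \cite[Lemma 4.4.3.1]{PG}, and the fact that differentiation turns the Neumann condition into an oblique one is used in \cite[Section 5.2]{MW}. Conformal mapping with reflection, and the matching of boundary terms by functions $\ze^\mu\log^n\ze$, are classical, see \cite{L57,L59,W64}. We prove what we need of them, and quote no theorem on corner singularities.

Now we state the main result. Let
\[
\ze=re^{i\theta}=e^{i\arctan\ga}(x+iz),\qquad \lam=\f\pi{2\om}>1,\qquad \lam_m=(2m+1)\lam\quad(m\ge0),
\]
so that near the corner the bottom lies on the positive real axis. For an integer $K\ge0$ put
\[
s=\max(2,K+\tfrac32),\qquad J=\{k\in\{1,\dots,K\}\,|\,\cos k\om=0\}.
\]

\begin{theorem}\label{main}
Let $\eta\in H^s(\R^+)$ and $\cos((K+1)\om)\ne0$. There are a cut-off function $\beta(r)$, equal to $1$ near $0$, and functions
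\begin{equation}\label{SL}
\begin{split}
S&=\ze^\lam+\sum_{1\le j\le K+1-\lam}\ze^{\lam+j}Q_j(\log\ze),\\
L_k&=\ze^k\log\ze+\sum_{1\le j\le K+1-k}\ze^{k+j}Q_{k,j}(\log\ze)\qquad(k\in J),
\end{split}
\end{equation}
with real polynomials $Q_j,Q_{k,j}$, such that the following holds. For every $f\in H^{K+\f32}(\R^+)$ the solution of \eqref{system} is $u=u_{rK}+u_{sK}$, where
\[
u_{sK}=\beta\re\Big(\sum_{\lam_m<K+1}c_mS^{2m+1}+\sum_{k\in J}d_kL_k\Big),
\]
the real numbers $c_m,d_k$ depend linearly on $f$, and
\begin{equation}\label{u estimate}
\|u_{rK}\|_{K+2,2}+\|u_{sK}\|_{2,2}+\sum|c_m|+\sum|d_k|\le C|f|_{H^{K+\f32}}.
\end{equation}
Moreover,
\begin{equation}\label{DN estimate}
\big|G(\eta)f-\sqrt{1+|\eta'|^2}\,\p_{n_t}u_{sK}|_{\Ga_t}\big|_{H^{K+\f12}}\le C|f|_{H^{K+\f32}}.
\end{equation}
Here $C=C(K,\om,l,h_0,|\eta|_{H^s})$. The $Q_j$ are constants unless $\lam_m-\lam$ is a positive integer for some $\lam_m<K+1$. In particular no logarithm occurs when $\om/\pi$ is irrational.
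\end{theorem}

Estimate \eqref{DN estimate} is Theorem 1.1 of \cite{MW}, together with the improvement from $|\eta|_{H^{K+2}}$ to $|\eta|_{H^{K+3/2}}$ for $K\ge1$ indicated in Section 7 there. When no logarithm occurs, $u_{sK}$ has the form given in \cite{MW} up to a controlled $H^{K+2}$ function, see Section \ref{straight}.

The hypothesis on the angle in \cite{MW} is $\om\ne\f\pi{2n}$. It admits some pairs with $\cos((K+1)\om)=0$, such as $\om=\f{3\pi}8$, $K=3$. \emph{For these pairs the estimate is false with a finite sum of singular functions.} The next theorem shows this and gives the missing term, so that all $K$ and all $\om\in(0,\f\pi2)$ are covered. Such endpoint exceptions are familiar in corner theory, see \cite{Kon,D,MR}.

\begin{theorem}\label{critical}
Let $\cos((K+1)\om)=0$.

\noindent(1) For $\eta=0$, the space $G(\eta)H^{K+\f32}$ has infinite dimension modulo $H^{K+\f12}$.

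\noindent(2) For $\eta\in H^s(\R^+)$, the decomposition and the estimates of Theorem \ref{main} hold after adding to $u_{sK}$ a term $\beta\re Z$ with
\[
Z^{(K+1)}(\ze)=\int_0^\infty\f{\psi(t)}{t+\ze}\,dt.
\]
Here $\psi\in H^{\f12}(\R^+)$ is real, has compact support, and depends linearly and boundedly on $f$.
\end{theorem}

\noindent{\bf Organization of this paper}. Section 3 collects elementary facts on Sobolev spaces. Section 4 contains the argument at the corner, and Section 5 deduces Theorem \ref{main}. Section 6 proves Theorem \ref{critical}. The classical estimate away from the corner is recalled in the Appendix.

\section{Notations}
\noindent - We write $N=K+1$ and $I=(0,1)$. In Sections 4 and 5, $\cos N\om\ne0$.\\
- $\|\cdot\|_{k,2}$ is the $H^k$ norm on a plane domain, and $|\cdot|_{H^\sigma}$ is the Sobolev norm on an interval. Functions on $\Ga_t$ are regarded as functions of $x$.\\
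- We write $\ze=\xi+iy$ and $\na^\perp=(-\p_y,\p_\xi)$. Powers and logarithms take their principal values.\\
- $D$ is the dilated corner defined in Section 3.1, and $p(x)$, $x\in I$, parametrizes its upper side.\\
- $\cO$ is the real vector space of holomorphic functions in $H^1(D)$ whose trace on the lower side is real. For $F\in\cO$ we set $BF=\re F(p)$.\\
- $X=\{\vphi\in H^{N+\f12}(I)\,|\,\vphi^{(k)}(0)=0\hbox{ for }k<N\}$.\\
- $Y=\{R\in H^{N+1}(D)\,|\,\na^kR(0)=0\hbox{ for }k<N\}$. Elements of $X$ are real valued, and those of $Y$ are complex valued.

\section{Traces and products on the corner domain}

\subsection{The dilation near the contact point}
We will use the inequality
\begin{equation}\label{dilation}
|\vphi(t\,\cdot)|_{H^\sigma(I)}\le Ct^{-\f12}|\vphi|_{H^\sigma(I)},\qquad 0<t\le1,\quad\sigma\ge0.
\end{equation}
For small $\del>0$ let $\eta_\del(x)=\del^{-1}\eta(\del x)$ and
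\[
D=e^{i\arctan\ga}\{x+iz\,|\,x\in I,\ -\ga x<z<\eta_\del(x)\}.
\]
Its lower and upper sides are again called $\Ga_b\subset\R$ and $\Ga_t$. On the third side $\Ga_1$ one has $r\ge1$. The upper side is parametrized by
\[
p(x)=e^{i\arctan\ga}(x+i\eta_\del(x)),\qquad\hbox{and we put}\quad \tau=p'(0)=|\tau|e^{i\om}.
\]
Since $\eta_\del''=\del\eta''(\del\,\cdot)$, \eqref{dilation} gives
\begin{equation}\label{small}
\eps:=|p-\tau x|_{H^s(I)}\le C\del^{\f12}|\eta|_{H^s}.
\end{equation}
For small $\eps$ the domains $D$ are uniformly Lipschitz. The constants on $D$ below, and the smallness required of $\eps$, therefore depend only on $K,\om,\ga$.

\subsection{Traces and products}
The following facts are standard. On an interval, $H^\sigma$ with $\sigma\ge1$ is an algebra, and its elements multiply $H^{\sigma'}$ for $0\le\sigma'\le\sigma$. On a bounded Lipschitz plane domain, $H^k$ with $k\ge2$ is an algebra, is stable under composition with smooth functions, and embeds in $C^{k-2,\alpha}\cap W^{k-1,q}$ for all $\alpha<1$, $q<\infty$. Finally, on $\Om$ and on $D$,
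\begin{equation}\label{trace}
\big|v|_{\Ga_t}\big|_{H^{k-\f12}}\le C\|v\|_{k,2},\qquad1\le k\le N+1.
\end{equation}
For $k=1$ this is the trace theorem on a Lipschitz graph. The other cases follow from $(v|_{\Ga_t})'=(\p_xv+\eta'\p_zv)|_{\Ga_t}$ and $\eta'\in H^{s-1}$.

\begin{lemma}\label{product}
Let $\nu>0$, and let $\phi$ be smooth on $\bar D\setminus\{0\}$ with $|\na^k\phi|\le Cr^{\nu-k}$ for $k\le N+1$. Then multiplication by $\phi$ is bounded on $Y$, and $\phi\in Y$ if $\nu>N$.

In particular $\ze^\mu\log^n\ze$ multiplies $Y$ if $\mu>0$, and belongs to $Y$ if $\mu>N$. The same holds for $x^\mu\log^nx$ and $X$.
\end{lemma}
\begin{proof}
If $\nu>N$ then $r^{\nu-N-1}\in L^2(D)$, so $\phi\in Y$. For the product we may assume $\nu\le1$. Let $R\in Y$ have norm $1$. By the embedding above and Taylor's formula, $|\na^kR|\le Cr^{N-k-\nu/2}$ for $k<N$. Hence $\na^k(\phi R)$ vanishes at $0$ for $k<N$, and for $k\le N+1$
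\[
|\na^k(\phi R)|\le C\big(r^{\nu/2-1}+r^{\nu-1}|\na^NR|+|\na^{N+1}R|\big).
\]
This is bounded in $L^2$, because $\na^NR\in L^q$ for all $q<\infty$. The statement on $X$ follows since $X$ is the space of real traces of $Y$ on the segment $I\subset\Ga_b$: extend $\vphi\in X$ to $H^{N+1}(\R^2)$ and subtract the Taylor polynomial of degree $N-1$, which vanishes on the real axis.
\end{proof}

\section{The mixed boundary elliptic problem}
By the Cauchy-Riemann equations, $\re F$ satisfies the Neumann condition on $\Ga_b$ for every $F\in\cO$. So we study the single equation $BF=f$.

\subsection{A regular solution}
We start with the problem for the $N$-th derivative.

\begin{lemma}\label{LM}
There is a bounded linear map $\vphi\mapsto W$ from $H^{\f12}(I;\R)$ to $\cO$ such that $\re(\tau^NW(p))=\vphi$.
\end{lemma}
\begin{proof}
Let $b=\tan N\om$. Since $\na^\perp v\cdot\na v=0$, the Lax-Milgram lemma gives a unique real $v\in H^1(D)$ with $v(p)=\vphi$ and
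\begin{equation}\label{variational}
\int_D(\na v+b\na^\perp v)\cdot\na\chi=0\qquad\hbox{for all $\chi\in H^1(D)$ with $\chi|_{\Ga_t}=0$},
\end{equation}
and $\|v\|_{1,2}\le C|\vphi|_{H^{1/2}}$. Taking $\chi$ with compact support in $D$ shows that $v$ is harmonic. Let $v^*$ be a conjugate, $\na v^*=\na^\perp v$, and let $w=v^*-bv$. Then $\na^\perp w=-(\na v+b\na^\perp v)$. For smooth $\chi$ vanishing near $\Ga_t\cup\Ga_1$, \eqref{variational} gives
\[
0=\int_D\na^\perp w\cdot\na\chi=\int_{\Ga_b}w\,\p_\xi\chi\,d\xi.
\]
Thus $w$ is constant on $\Ga_b$, and we normalize $v^*$ to make this constant zero. Then $W=\tau^{-N}(v+iv^*)$ equals $\tau^{-N}(1+ib)v$ on $\Ga_b$, which is real. Its bound follows from the Poincar\'e inequality for $w$.
\end{proof}

\begin{proposition}\label{inverse}
For small $\eps$ there is a bounded linear map $E:X\to\cO\cap Y$ with $BE=\mathrm{Id}$.
\end{proposition}
\begin{proof}
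For $\vphi\in H^{\f12}(I)$ take $W$ from Lemma \ref{LM}, and let $F=E_0\vphi$ be defined by $F^{(N)}=W$ and $F^{(k)}(0)=0$ for $k<N$. This makes sense because $D$ is simply connected and Lipschitz, so that each primitive lies in $H^2(D)\subset C(\bar D)$. Every partial derivative of $F$ is a constant multiple of a complex derivative. Hence $E_0$ is bounded from $H^{\f12}$ to $\cO\cap Y$.

By the chain rule,
\begin{equation}\label{chain}
(BF)^{(N)}=\re\Big[(p')^NF^{(N)}(p)+\sum_{k=1}^{N-1}P_k\,F^{(k)}(p)\Big].
\end{equation}
Here $P_1=p^{(N)}$, and the other $P_k$ are polynomials in $p',\dots,p^{(N-1)}$ in which every monomial contains a derivative of order at least two. By \eqref{small} and \eqref{trace}, for $1\le k<N$,
\[
|(p')^N-\tau^N|_{H^1}+|P_k|_{H^{\f12}}\le C\eps,\qquad
|W(p)|_{H^{\f12}}+|F^{(k)}(p)|_{H^1}\le C|\vphi|_{H^{\f12}}.
\]
So the operator $A\vphi=(BE_0\vphi)^{(N)}$ satisfies $\|A-\mathrm{Id}\|\le C\eps\le\f12$ on $H^{\f12}(I)$. For $\vphi\in X$ put $E\vphi=E_0A^{-1}\vphi^{(N)}$. Then $BE\vphi-\vphi$ lies in $X$ and has zero $N$-th derivative, so it vanishes.
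\end{proof}

\subsection{The singular functions}
Next we correct a power of $\ze$ for the curvature of $\Ga_t$.

\begin{lemma}\label{correct}
Fix $\mu>1$ and $\phi=\ze^\mu Q_0(\log\ze)$, with $Q_0$ a real polynomial. There are real polynomials $Q_j$ such that
\[
\phi^\sharp=\phi+\sum_{1\le j\le N-\mu}\ze^{\mu+j}Q_j(\log\ze)\qquad\hbox{satisfies}\qquad B\phi^\sharp-\re\phi(\tau x)\in X.
\]
This element of $X$ and the $Q_j$, $j\ge1$, are $O(\eps)$. If $\cos((\mu+j)\om)\ne0$ for $1\le j\le N-\mu$, then $\deg Q_j\le\deg Q_0$.
\end{lemma}
\begin{proof}
\emph{Step 1: expansion along $\Ga_t$.} Let $\rho=p/x=\int_0^1p'(tx)\,dt$. By \eqref{dilation}, $|\rho-\tau|_{H^{s-1}}\le C\eps$. Since $\log p=\log x+\log\rho$, we have
\[
\phi(p)-\phi(\tau x)=\sum_{n\le\deg Q_0}x^{\mu-1}\log^nx\cdot x\psi_n(\rho),
\]
where each $\psi=\psi_n$ is holomorphic near $\tau$ and $\psi(\tau)=0$. The function
\begin{equation}\label{gain}
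(x\psi(\rho))'=\psi(\rho)+\psi'(\rho)(p'-\rho)
\end{equation}
is $O(\eps)$ in the algebra $H^{s-1}$ and vanishes at $0$. Therefore $\re x\psi(\rho)$ is a combination of the $x^k$ with $2\le k<N$, plus an element of $X$. By Lemma \ref{product},
\begin{equation}\label{expansion}
B\phi=\re\phi(\tau x)+\sum_{1\le j\le N-\mu}x^{\mu+j}q_j(\log x)+\vphi,\qquad\vphi\in X,
\end{equation}
where the $q_j$ are real polynomials of degree at most $\deg Q_0$. The $q_j$ and $\vphi$ are linear in $Q_0$ and $O(\eps)$.

\emph{Step 2: removing the sum.} On the ray $\ze=\tau x$, the real part of $\ze^\nu Q(\log\ze)$ is $x^\nu(M_\nu Q)(\log x)$, where
\[
M_\nu Q(t)=\re\big[\tau^\nu Q(t+\log|\tau|+i\om)\big].
\]
If $\cos\nu\om\ne0$, then $M_\nu$ preserves the degree. If $\cos\nu\om=0$, then $M_\nu t^n$ has leading term $\pm n\om|\tau|^\nu t^{n-1}$. In both cases $M_\nu$ maps the real polynomials onto themselves. So for $j=1,2,\dots$ in turn we can choose $Q_j=O(\eps)$ to cancel the term with exponent $\mu+j$. By \eqref{expansion}, applied to $\ze^{\mu+j}Q_j(\log\ze)$, this creates only terms with larger exponents and an element of $X$.
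\end{proof}

We define
\[
S=(\ze^\lam)^\sharp,\qquad L_k=(\ze^k\log\ze)^\sharp\quad(k\in J),
\]
noting that $k\ge2$ for $k\in J$. As $\re(\tau x)^\lam=0$, we have $BS\in X$, and we can set
\[
\Phi=S-EBS.
\]
This function is continuous on $\bar D$, real on $\Ga_b$ and imaginary on $\Ga_t$, and
\begin{equation}\label{close}
\Phi-S\in Y,\qquad\sup_D|\Phi-\ze^\lam|\le C\eps.
\end{equation}

\begin{lemma}\label{conformal}
For small $\eps$, one has $|\Phi|>\f12$ on $\bar\Ga_1$, and $\Phi$ maps $\{\ze\in D\,|\,|\Phi|<\f12\}$ conformally onto the quarter disc $\cQ=\{|w|<\f12,\ \re w>0,\ \im w>0\}$.
\end{lemma}
\begin{proof}
On $\bar\Ga_1$ we have $r\ge1$ and $\Phi/\ze^\lam=1+O(\eps)$. So the curve $\Phi(\p D)$ runs within the real axis from $0$ to a positive point, then turns through the angle $\f\pi2$ in the region $|w|>\f12$, and returns to $0$ within the imaginary axis. Its winding number about a point of $\{|w|<\f12\}$ off the axes is $1$ in $\cQ$ and $0$ elsewhere. By the argument principle, the points of $\cQ$ are taken exactly once in $D$, and the other points off the axes are not taken. Since $\Phi$ is open, the points of this disc on the axes are not taken either.
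\end{proof}

\subsection{$H^{K+2}$ decomposition and the elliptic estimate}
Let $D'=D\cap\{r<\f18\}$. By \eqref{close}, $|\Phi|\le\f14$ on $D'$ for small $\eps$.

\begin{proposition}\label{local}
Let $u\in H^1(D)$ be harmonic, with $\p_{n_b}u=0$ weakly on $\Ga_b$ and $f=u(p)\in H^{N+\f12}(I)$. Then on $D'$
\[
u=u_r+\re\Big(\sum_{\lam_m<N}c_mS^{2m+1}+\sum_{k\in J}d_kL_k\Big),
\]
where $c_m,d_k$ are real and linear in $u$, and
\[
\|u_r\|_{H^{N+1}(D')}+\sum|c_m|+\sum|d_k|\le CM,\qquad M=\|u\|_{1,2}+|f|_{H^{N+\f12}}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: removing the Dirichlet data.} For $0\le k<N$ let $e_k=L_k$ if $k\in J$, and $e_k=\ze^k$ otherwise. Then $Be_k\in H^{N+\f12}$ and $Be_k=a_kx^k+o(x^k)$, with $a_k=\pm\om|\tau|^k$ or $a_k=|\tau|^k\cos k\om$ respectively. Since $a_k\ne0$, a triangular system determines real numbers $d_k=O(M)$ such that
\[
\vphi=f-\sum_{k<N}d_kBe_k\in X.
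\]
Then $F_1=\sum_{k<N}d_ke_k+E\vphi$ satisfies $BF_1=f$, and $\re F_1$ has the required form. By the computation in Lemma \ref{LM} with $b=0$, $u$ is the real part of an element of $\cO$. Hence
\[
u=\re(F_0+F_1),\qquad F_0\in\cO,\quad BF_0=0,\quad\|F_0\|_{1,2}\le CM.
\]

\emph{Step 2: reflection.} Let $\Psi=F_0\circ\Phi^{-1}$ on $\cQ$. Recall that a harmonic $H^1$ function with zero trace on an open Lipschitz arc of the boundary tends to zero at each point of that arc \cite[Theorem 8.27]{GT}. When $w$ tends to a point of $(0,\f12)$, all limit points of $\Phi^{-1}(w)$ lie on the open side $\Ga_b$, by Lemma \ref{conformal} and because $\Phi$ is imaginary on $\Ga_t$. So $\im\Psi(w)\to0$. In the same way $\re\Psi\to0$ on the segment $(0,\f i2)$.

Two Schwarz reflections extend $\Psi$ to an odd holomorphic function on $0<|w|<\f12$, real on the real axis. By conformal invariance its Dirichlet integral is at most $CM^2$. This excludes negative powers from the Laurent series and bounds the other coefficients:
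\[
\Psi(w)=\sum_{m\ge0}c_mw^{2m+1},\qquad c_m\in\R,\quad|c_m|\le C4^mM.
\]

\emph{Step 3: the powers of $\Phi$.} By \eqref{close} and Lemma \ref{product}, $\Phi^j-S^j\in Y$ for every $j\ge1$. Let $n$ be the least integer with $n\lam>N$. For $j\ge n$ the same lemma gives $S^j\in Y$, and so $\Phi^j\in Y$. Grouping the exponents modulo $n$, and using $\lam_m\ne N$, we write on $D'$
\[
F_0=\Psi(\Phi)=\sum_{\lam_m<N}c_m\Phi^{2m+1}+\sum_{j=n}^{2n-1}\Phi^j\,\Psi_j(\Phi^n).
\]
The $\Psi_j$ are holomorphic and $O(M)$ on the disc of radius $3^{-n}$, while $|\Phi^n|\le4^{-n}$ on $D'$. So the last sum is $O(M)$ in the algebra $H^{N+1}(D')$. Replacing $\Phi^{2m+1}$ by $S^{2m+1}$ in the first sum finishes the proof.
\end{proof}

\section{D-N operator estimates}

\subsection{Proof of Theorem \ref{main}}
Fix $\del$ by \eqref{small} so that Section 4 applies, and use Proposition \ref{local} for $u(\del\,\cdot)$. By Lemma \ref{away}, $M\le C|f|_{H^{K+3/2}}$. The functions $\del^\lam S(\ze/\del)$ and $\del^kL_k(\ze/\del)+\ze^k\log\del$ again have the form \eqref{SL}, and we rename them $S$ and $L_k$. The statement on logarithms is the last assertion of Lemma \ref{correct}.

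Take $\beta=1$ for $r\le\del/16$ and $\beta=0$ for $r\ge\del/8$. All exponents in $u_{sK}$ exceed $1$, so $u_{sK}\in H^2(\Om)$, and $u_{sK}$ is smooth away from the corner. The $H^{K+2}$ norm of $u_{rK}=u-u_{sK}$ is bounded on $r<\del/16$ by Proposition \ref{local}, and away from the corner by Lemma \ref{away}. This proves \eqref{u estimate}. Finally,
\[
G(\eta)f-\sqrt{1+|\eta'|^2}\,\p_{n_t}u_{sK}|_{\Ga_t}=(\p_zu_{rK}-\eta'\p_xu_{rK})|_{\Ga_t},
\]
and \eqref{DN estimate} follows from \eqref{trace}, since $\eta'\in H^{s-1}$ multiplies $H^{K+\f12}$. \qed

\begin{remark}
The decomposition also holds for $\Delta u=h\in H^K(\Om)$ and $\p_{n_b}u=g\in H^{K+\f12}(\Ga_b)$, the setting of \cite[Proposition 5.19]{MW}, with the norms of $h,g$ added on the right of \eqref{u estimate}. Take a smooth bounded domain $U$ that coincides with $\{y>0\}$ near $0$. Extend $h,g$ from a neighborhood of the corner so that $\int_Uh=\int_{\p U}g$, and let $w\in H^{K+2}(U)$ solve the Neumann problem with these data. Then apply Proposition \ref{local} to $u-w$.
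\end{remark}

\subsection{The singular part in straightened coordinates}\label{straight}
We check that $u_{sK}$ can be written as in \cite{MW}, where $\eta\in H^{K+2}$. In the variable $\ze$, the straightening map $T_S\circ T_0$ of that paper is
\[
T(\ze)=\ze+e(y),\qquad e\in H^{N+1}\hbox{ real},\quad e(0)=e'(0)=0.
\]
It maps the sector $0<\theta<\om$ onto $\Om$ near the corner and preserves $H^{N+1}$. After a dilation, $|e|_{H^{N+1}}$ is as small as we wish. For $\phi=\ze^\mu\log^n\ze$ with $\mu>1$, the Taylor series gives
\[
\phi\circ T-\phi=\sum_{k\ge1}\f{y^{k-1}\phi^{(k)}(\ze)}{k!}\,\sigma_k(y),\qquad\sigma_k=y\,(e/y)^k.
\]
As in \eqref{gain}, $|\sigma_k|_{H^{N+1}}\le(C|e|_{H^{N+1}})^k$. Since $\sigma_k=O(y^{1+k/2})$, it is the sum of an element of $Y$ and a polynomial divisible by $y^2$, and the polynomial is zero for large $k$. By Cauchy's estimates and Lemma \ref{product}, the factor in front of $\sigma_k$ multiplies $Y$ with norm at most $C^k$. So, modulo $Y$, the series is a finite sum of terms $r^{\mu+j}\log^{n'}r\,a(\theta)$ with $j\ge1$, $n'\le n$ and $a$ smooth.

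Consequently, when no logarithm occurs, \eqref{u estimate} and \eqref{DN estimate} also hold with
\[
u_{sK}=\sum_{\lam_m<K+1}c_m\Big[\beta(r)\Big(r^{\lam_m}\cos\lam_m\theta+\sum_{1\le j\le N-\lam_m}r^{\lam_m+j}a_{m,j}(\theta)\Big)\Big]\circ T^{-1},
\]
where the $a_{m,j}$ are smooth and independent of $f$. This is the form in \cite[Proposition 5.19]{MW}.

\begin{remark}
The logarithms, which are absent from \cite{MW}, cannot be dropped in general. For $\eta=0$ and $\om=\f{3\pi}8$, the function $\re(\ze^4\log\ze)$ equals $\om x^4$ on $\Ga_t$, while its normal derivative there contains $x^3\log x$.
\end{remark}

\section{The critical contact angles}
We prove Theorem \ref{critical} in this section. Now $\tau^N=i\kappa$ with $\kappa$ real, and $N\ge2$.

\subsection{A counterexample}
Let $\eta=0$, so that $\Ga_t$ is the ray $\ze=e^{i\om}x$. For $\f12<a<\f32$, let $F_a$ be the $N$-fold primitive from $0$ of $(-\log\ze)^a$. Let $f_a=\beta\re F_a|_{\Ga_t}$ and $\ell=\log(1/x)$. On $\Ga_t$ near $0$,
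\[
f_a^{(N)}=-\kappa\im(\ell-i\om)^a,\qquad\p_x^{N-1}\p_z\re F_a=-\kappa\re(\ell-i\om)^a.
\]
The first function has derivative $O(x^{-1}\ell^{a-2})$. As $a<\f32$, it is the trace of a radial $H^1$ function in the plane, so $f_a\in H^{N+\f12}$.

Let $u_a$ solve \eqref{system} with data $f_a$. Steps 2 and 3 of Proposition \ref{local}, with $\Phi=\ze^\lam$, show that near the corner $u_a-\re F_a$ lies in a fixed finite-dimensional space modulo $H^{N+1}$. It remains to see that the functions $\re(\ell-i\om)^a$ are linearly independent modulo $H^{\f12}$ near $0$. A nontrivial combination behaves like $c\,\ell^a$ with $c\ne0$ and $a>\f12$, so its $L^q$ norm grows like $q^a$ as $q\to\infty$. But the $L^q$ norm of an $H^{\f12}$ function is $O(q^{1/2})$, by the Hausdorff-Young inequality. This proves (1).

\subsection{The additional singular term}
Let
\[
\tilde H=\{\vphi\in H^{\f12}(I)\,|\,x^{-\f12}\vphi\in L^2\},\qquad\tilde X=\{\vphi\in X\,|\,\vphi^{(N)}\in\tilde H\}.
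\]
An $H^1(I)$ function vanishing at $0$ is $O(x^{1/2})$, so it multiplies $H^{\f12}$ into $\tilde H$.

\emph{Step 1: Section 4 on $\tilde X$.} Lemma \ref{LM} now asks for $\im W=-\vphi/\kappa$ on $\Ga_t$ and $\im W=0$ on $\Ga_b$. For $\vphi\in\tilde H$ the extension of $\vphi$ by zero across the corner is in $H^{\f12}$, so this Dirichlet problem has a bounded solution operator into $H^1(D)$. In the proof of Proposition \ref{inverse}, the $H^1$ factors $(p')^N-\tau^N$ and $F^{(k)}(p)$ vanish at $0$. Hence $A-\mathrm{Id}$ is $O(\eps)$ on $\tilde H$, and $E$ is defined on $\tilde X$.

The remainders in Lemma \ref{correct} lie in $\tilde X$, with the same bounds. Indeed they are sums of terms $x^\nu\log^nx$ with $\nu>N$ and $x^{\mu-1}\log^nx\,\vphi$ with $\mu>1$, $\vphi\in X$. Their $N$-th derivatives are at most $Cx^\alpha(1+|\vphi^{(N)}|)$ for some $\alpha>0$, and $\vphi^{(N)}\in L^q$ for all $q<\infty$. Thus $S$, $L_k$ and $\Phi$ are defined as before.

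In Step 3 of Proposition \ref{local}, the extra term with $\lam_m=N$ is regular, since then $S^{2m+1}-\ze^N\in Y$. In Step 1 we replace $E\vphi$ by $Z+E(\vphi-BZ)$. So it only remains to find, for $\vphi\in X$, a function $Z\in\cO\cap H^2(D)$ of the stated form with $BZ-\vphi\in\tilde X$.

\emph{Step 2: construction of $Z$.} Extend $\vphi^{(N)}$ boundedly to $\psi\in H^{\f12}(\R^+)$ supported in $[0,2]$. Let $Z$ be the $N$-fold primitive from $0$ of
\[
V(\ze)=\f1{\kappa\om}\int_0^\infty\f{\psi(t)}{t+\ze}\,dt.
\]
All bounds below are linear in $|\psi|_{H^{1/2}}$. Since $\psi\in L^4$, we have $V^{(k)}=O(r^{-k-1/4})$ for $\re\ze>0$, and so $Z\in H^2(D)$. Since $p''\in L^8$, we have $p'-\tau=O(x^{7/8})$. It follows that $(p')^NV(p)-\tau^NV(\tau x)$ and the $Z^{(k)}(p)$, $k<N$, vanish at $0$ and have derivatives $O(|p''|x^{-1/4}+x^{-3/8})$, which is in $L^2$. By \eqref{chain}, $(BZ)^{(N)}$ is therefore equal modulo $\tilde H$ to
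\[
\re(\tau^NV(\tau x))=\int_0^\infty\psi(tx)\,\chi(t)\,dt,\qquad\chi(t)=\f{\im\tau}{\om|t+\tau|^2},\quad\int_0^\infty\chi=1.
\]
This function is in $H^{\f12}(I)$ by Minkowski's inequality. As $(t-1)\chi\in L^2(\R^+)$, the Cauchy-Schwarz inequality gives
\[
\int_0^1\Big|\int_0^\infty(\psi(tx)-\psi(x))\chi(t)\,dt\Big|^2\f{dx}x\le C\iint\f{|\psi(tx)-\psi(x)|^2}{x(t-1)^2}\,dt\,dx\le C|\psi|^2_{H^{\f12}}.
\]
Hence $BZ-\vphi\in\tilde X$, and (2) follows as in Section 5.1. \qed

\section{Appendix: the estimate away from the corner}
The following lemma is classical and does not involve the corner. We recall the proof, which uses the regularizing diffeomorphism of Lannes \cite{Lannes}.

\begin{lemma}\label{away}
The problem $\Delta u=h$, $u|_{\Ga_t}=f$, $\p_{n_b}u|_{\Ga_b}=g$ has a unique variational solution, and for every $x_1>0$
\[
\|u\|_{H^1(\Om)}+\|u\|_{H^{K+2}(\Om\cap\{x>x_1\})}\le C\big(\|h\|_{K,2}+|f|_{H^{K+\f32}}+|g|_{H^{K+\f12}}\big),
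\]
with $C=C(x_1,K,l,h_0,|\eta|_{H^s})$.
\end{lemma}
\begin{proof}
The depth is bounded, so the Poincar\'e inequality holds for functions vanishing on $\Ga_t$, and the Lax-Milgram lemma gives the $H^1$ statement. By using nested cut-off functions of $x$, it is then enough to prove the $H^{k+2}$ estimate, $0\le k\le K$, in an infinite strip $l<z<\eta$ whose depth is bounded below.

Let $\eta^t$ be the mollification of $\eta$ at scale $t$. For small $c$, the map
\[
(x,z)\mapsto\big(x,\,(1-z)l(x)+z\eta^{c(1-z)}(x)\big),\qquad0<z<1,
\]
flattens the strip and preserves $H^j$ for $j\le K+2$. The operator becomes $\na\cdot\cP\na$, with $\cP\in W^{K+1,\infty}+H^{s-\f12}$ uniformly elliptic. Subtract a lifting of $f$, and suppose first that $\cP$ and the data are smooth. The energy estimates for $\p_x^jv$, $j\le k+1$, and the equation for the other derivatives, bound the solution $v$ by
\[
\|v\|_{k+2,2}\le C\Big(\hbox{norms of the data}+\sum_{|\alpha|\le k+1}\|[\p^\alpha,\cP]\na v\|_{L^2}\Big).
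\]
The commutators are at most $C\|v\|_{H^{k+3/2}}$. To see this, use $H^{\f12}\subset L^4$ when at most $s-1$ derivatives fall on $\cP$. Otherwise $k=K\ge1$ and all derivatives fall on $\cP$, and one uses $\na v\in H^{\f32}\subset L^\infty$. Interpolation between $H^1$ and $H^{k+2}$ absorbs this term. The general case follows by mollifying $\cP$ and the data.
\end{proof}

\end{document}
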